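\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\urho}{\underline{\rho}}
\DeclareMathOperator{\sgn}{sgn}

\title[The product formula for composed Schubert problems]
{A Short Proof of the Product Formula for Composed Schubert Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Sottile, Williams, and Ying defined a composition of Schubert problems on Grassmannians and proved that the number of
 solutions is multiplicative under it.
 We give a short proof of their theorem, in full generality, from the Pieri and Jacobi-Trudi formulas.
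 The proof has one lemma, which cuts a rectangular tableau into four blocks.
 It does not use the Littlewood-Richardson rule.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

The solutions to a problem in enumerative geometry are permuted by a Galois group, an idea that goes back to
Jordan~\cite{J1870} and was put in modern form by Harris~\cite{Ha79}.
Derksen and Vakil found that for a Schubert problem this group can be much smaller than the symmetric group~\cite{Va06}.
Many more examples appeared when Mart\'in del Campo, Sottile, and Williams surveyed the Schubert problems on $4$-planes
in $\CC^9$~\cite{GIVIX}.
To account for one family of them, Sottile, Williams, and Ying~\cite{SWY} introduced the composition $\ulambda\circ\urho$
of two Schubert problems.
Their main theorem is the product formula
\[
   \delta(\ulambda\circ\urho)\ =\ \delta(\ulambda)\cdot\delta(\urho)
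\]
for the number $\delta$ of solutions, and they use it to show that many compositions have imprimitive Galois groups.

The proof in~\cite{SWY} rests on the Littlewood-Richardson rule.
It is prepared by twelve statements on dominance order, generalized Littlewood-Richardson tableaux, and products in
cohomology, and it ends by evaluating an auxiliary Schubert problem in two ways.
Its authors note that for problems with three conditions the formula is a case of a factorization theorem of Derksen and
Weyman~\cite{DW}.
That theorem was found independently by King, Tollu, and Toumazet~\cite{KTT09}, and Roth~\cite{Roth} and
Ressayre~\cite{Ressayre} proved it for any number of factors.
The product formula follows from two applications of the general version (Remark~\ref{R:Horn}).
This moves the work into a theorem whose proofs use quivers, puzzles, or sections of line bundles on flag varieties.
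We know of no other approach in the literature.

We give a direct and elementary proof.
The idea is to expand the Schur functions as determinants before counting anything.
Every term of the expansion is then evaluated by the same lemma, whose tableaux come from the Pieri formula and carry no
lattice word condition.
The lemma shows at once that the unwanted terms vanish and that the others factor.

Two observations in the lemma are adapted from~\cite{SWY}: the count of the boxes in the top rows and rightmost columns
of a rectangle (their Lemma~2.3) and the rectangle whose filling is forced (their Lemma~1.6).
Our expansion~\eqref{Eq:rows} plays the role of their Lemma~1.3.
The tableaux are of the kind used by Berele and Regev~\cite{BR}, and the lemma is a two-sided relative of the
factorization of Kostka numbers~\cite{KTT06}.
Combining the Jacobi-Trudi and Pieri formulas is a standard device; see for instance~\cite{RS}.

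Section~\ref{S:Schur} states the two classical formulas and proves the lemma.
Section~\ref{S:composition} recalls the definition of composition and proves the product formula
(Theorem~\ref{Th:product}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schur functions and rectangular tableaux}\label{S:Schur}

After fixing notation, we factor the coefficient of a rectangular Schur function in certain products.

\subsection{The Pieri and Jacobi-Trudi formulas}
We identify a partition $\lambda$ with its Young diagram, drawn with the longest row on top.
It has $|\lambda|$ boxes, its transpose is $\lambda'$, and $\Box_{a,b}$ is the rectangle with $a$ rows and $b$ columns.
The Schur functions $S_\lambda$ are a basis of the ring $\Lambda$ of symmetric functions.
For $f\in\Lambda$, set
\[
   [f]_{a,b}\ :=\ \mbox{the coefficient of $S_{\Box_{a,b}}$ in $f$}\,.
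\]
This is linear in $f$, and it vanishes when $f$ is homogeneous of degree other than $ab$.

Let $h_k$ and $e_k$ be the complete and elementary symmetric functions of degree $k$.
Both are $1$ for $k=0$ and $0$ for $k<0$.
For $p\in\ZZ^n$, whose entries may be negative, and $d\in\ZZ$, write
\begin{align*}
   |p|\ &:=\ p_1+\dotsb+p_n\,, & d+p\ &:=\ (d+p_1,\dotsc,d+p_n)\,,\\
   h_p\ &:=\ h_{p_1}\dotsb h_{p_n}\,, & e_p\ &:=\ e_{p_1}\dotsb e_{p_n}\,.
\end{align*}

The \emph{Pieri formula}~\cite[I, (5.16), (5.17)]{Macdonald} says that $S_\lambda h_k$ is the sum of the $S_\kappa$ for
which $\kappa$ is obtained by adding $k$ boxes to $\lambda$, no two in one column.
The same holds for $S_\lambda e_k$, with no two boxes in one row.

Suppose that $\lambda$ has at most $n$ rows.
For $w$ in the symmetric group $\Sym_n$, let $w*\lambda\in\ZZ^n$ have $k$th entry $\lambda_k-k+w(k)$.
The \emph{Jacobi-Trudi formulas}~\cite[I, (3.4), (3.5)]{Macdonald}, with their determinants written out, are
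\begin{equation}\label{Eq:JT}
   S_\lambda\ =\ \sum_{w\in\Sym_n}\sgn(w)\,h_{w*\lambda}
   \qquad\mbox{and}\qquad
   S_{\lambda'}\ =\ \sum_{w\in\Sym_n}\sgn(w)\,e_{w*\lambda}\,.
\end{equation}
In particular, the products $h_p$ span $\Lambda$.

\subsection{Cutting a rectangle into four blocks}
Fix positive integers $a,b,c,d$.

\begin{lemma}\label{L:cut}
  Let $p\in\ZZ^a$ and $q\in\ZZ^b$ satisfy $|p|+|q|\geq ab$.
  Then for every $f\in\Lambda$,
  \[
     [\,h_{d+p}\cdot f\cdot e_{c+q}\,]_{a+c,b+d}\ =\ [\,h_p\, e_q\,]_{a,b}\cdot[f]_{c,d}\,.
  \]
\end{lemma}

\begin{proof}
  By linearity we may assume that $f=h_m$ for some $m\in\ZZ^n$.
  Take an ordered alphabet with one letter for each factor on the left,
  \[
     x_1<\dotsb<x_a\ <\ y_1<\dotsb<y_n\ <\ z_1<\dotsb<z_b\,.
  \]
  Call a filling of a rectangle by these letters a \emph{tableau} if its rows and columns weakly increase, no $x_k$ or
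  $y_k$ is repeated in a column, and no $z_k$ is repeated in a row.
  Apply the Pieri formula one factor at a time, marking the new boxes with the letter of that factor.
  This shows that the left side counts the tableaux of shape $\Box_{a+c,b+d}$ in which $x_k$, $y_k$, and $z_k$ occur
  $d+p_k$, $m_k$, and $c+q_k$ times, respectively.
  In the same way, $[h_pe_q]_{a,b}$ counts the tableaux of shape $\Box_{a,b}$ consisting of $p_k$ copies of each $x_k$ and
  $q_k$ copies of each $z_k$, and $[h_m]_{c,d}$ counts those of shape $\Box_{c,d}$ consisting of $m_k$ copies of each $y_k$.
  (If a prescribed multiplicity is negative, then the coefficient and the number of tableaux are both zero.)

  Take a tableau counted by the left side and cut it into four blocks as shown.
  On the right is an example with $a=b=c=d=2$ and $p=q=(1,1)$.
  \[
   \renewcommand{\arraystretch}{1.25}
   \begin{array}{r|c|c|}
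     \multicolumn{1}{c}{}&\multicolumn{1}{c}{d}&\multicolumn{1}{c}{b}\\ \cline{2-3}
     a&\mathrm{NW}&\mathrm{NE}\\ \cline{2-3}
     c&\mathrm{SW}&\mathrm{SE}\\ \cline{2-3}
   \end{array}
   \qquad\qquad
   \begin{array}{|cc|cc|}\hline
     x_1&x_1&x_1&z_1\\
     x_2&x_2&x_2&z_2\\ \hline
     y_1&y_2&z_1&z_2\\
     y_3&y_4&z_1&z_2\\ \hline
   \end{array}
  \]
  The $x$'s in a column come first and are distinct, so they lie in the top $a$ rows.
  The $z$'s in a row come last and are distinct, so they lie in the rightmost $b$ columns.
  Thus SW contains only $y$'s.
  The other three blocks have $ad+ab+bc$ boxes, and they hold all of the $x$'s and $z$'s, which number
  \[
     (ad+|p|)+(bc+|q|)\ \geq\ ad+ab+bc\,.
  \]
  Hence these three blocks contain no $y$.
  So NW contains only $x$'s, and each of its columns reads $x_1,\dotsc,x_a$.
  Likewise SE contains only $z$'s, and each of its rows reads $z_1,\dotsc,z_b$.
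  These two forced blocks use $d$ copies of each $x_k$ and $c$ copies of each $z_k$.
  Therefore NE is a tableau counted by $[h_pe_q]_{a,b}$, and SW is one counted by $[h_m]_{c,d}$.

  Conversely, place any two such tableaux in NE and SW, and give NW and SE their forced fillings.
  An $x$ in row $k$ of NE has $k-1$ distinct smaller $x$'s above it, so every entry in that row is at least $x_k$.
  A $z$ in column $k$ of NE has $b-k$ distinct larger $z$'s to its right, so every entry in that column is at most $z_k$.
  As the $y$'s lie between the $x$'s and the $z$'s in the alphabet, all rows and columns weakly increase.
  No forbidden repetition arises between blocks, because the western blocks contain no $z$, the southern blocks contain
  no $x$, and the northern blocks contain no $y$.
  The result is a tableau counted by the left side, and so cutting is a bijection.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
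\section{Counting solutions to a composed Schubert problem}\label{S:composition}

We recall the definitions from~\cite{SWY} and then deduce the product formula from Lemma~\ref{L:cut}.

\subsection{Schubert problems and their compositions}
Write $G(a,b)$ for the Grassmannian of $a$-planes in $\CC^{a+b}$.
A partition $\lambda\subseteq\Box_{a,b}$ and a complete flag determine a Schubert variety of codimension $|\lambda|$ in it.
A list $\ulambda$ of such partitions, called \emph{conditions}, is a \emph{Schubert problem} if their sizes add up to $ab$.
For general flags, the corresponding Schubert varieties meet in a finite number $\delta(\ulambda)$ of points.
By transversality~\cite{Kleiman} and the description of the cohomology of $G(a,b)$ by Schur
functions~\cite[\S9.4]{Fulton},
\begin{equation}\label{Eq:delta}
   \delta(\ulambda)\ =\ [S_{\ulambda}]_{a,b}\,,
\end{equation}
where $S_{\ulambda}$ is the product of the Schur functions of the conditions of $\ulambda$.

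\begin{definition}[{\cite[Def.~2.7]{SWY}}]\label{D:composition}
  Let $\ulambda=(\mu^1,\dotsc,\mu^r,\nu^1,\dotsc,\nu^s)$ be a Schubert problem on $G(a,b)$.
  Suppose we are given nonnegative integers with
  \[
     a_1+\dotsb+a_r\ =\ a\qquad\mbox{and}\qquad b_1+\dotsb+b_s\ =\ b\,,
  \]
  such that each $\mu^i$ has at most $a_i$ rows and each $\nu^j$ has at most $b_j$ columns.
  With these data, $\ulambda$ is \emph{composable}.
  Let
  \[
     \urho\ =\ (\alpha^1,\dotsc,\alpha^r,\ \beta^1,\dotsc,\beta^s,\ \gamma^1,\dotsc,\gamma^t)
  \]
  be any Schubert problem on $G(c,d)$.
  Empty conditions are allowed in both problems.
  Form $\kappa^i$ from $\Box_{a_i,d}$ by attaching $\mu^i$ on the right and $\alpha^i$ below.
  Form $\tau^j$ from $\Box_{c,b_j}$ by attaching $\nu^j$ below and $\beta^j$ on the right.
  That is,
  \begin{align*}
     \kappa^i\ &=\ \bigl(d+\mu^i_1,\dotsc,d+\mu^i_{a_i},\ \alpha^i_1,\dotsc,\alpha^i_c\bigr)\,,\\
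     (\tau^j)'\ &=\ \bigl(c+(\nu^j)'_1,\dotsc,c+(\nu^j)'_{b_j},\ (\beta^j)'_1,\dotsc,(\beta^j)'_d\bigr)\,.
  \end{align*}
  The \emph{composition} is
  $\ulambda\circ\urho:=(\kappa^1,\dotsc,\kappa^r,\tau^1,\dotsc,\tau^s,\gamma^1,\dotsc,\gamma^t)$.
  \hfill$\diamond$
\end{definition}

In the notation of~\cite{SWY}, $\kappa^i=(\Box_{a_i,d}+\mu^i,\alpha^i)$ and $\tau^j=(\Box_{c,b_j},\nu^j)+\beta^j$.
The conditions of $\ulambda\circ\urho$ fit in $\Box_{a+c,b+d}$ and have $ad+bc+ab+cd$ boxes in total, so they form a
Schubert problem on $G(a{+}c,b{+}d)$.

\subsection{The product formula}

\begin{theorem}[{Sottile, Williams, and Ying~\cite[Thm.~2.9]{SWY}}]\label{Th:product}
  For all $\ulambda$ and $\urho$ as in Definition~\ref{D:composition},
  \[
     \delta(\ulambda\circ\urho)\ =\ \delta(\ulambda)\cdot\delta(\urho)\,.
  \]
\end{theorem}

The argument can already be seen in a small case, taken from~\cite[Ex.~2.12]{SWY}.

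\begin{example}
  Let $\ulambda$ and $\urho$ both be the problem on $G(2,2)$ whose four conditions are single boxes, with $r=s=2$ and all
  $a_i=b_j=1$.
  Then $\kappa^i=(3,1)$ and $\tau^j=(2,1,1)$, so
  \[
     S_{\ulambda\circ\urho}\ =\ (h_3h_1-h_4)^2\,(e_3e_1-e_4)^2\,.
  \]
  Each term has the form $h_{2+p}\cdot f\cdot e_{2+q}$ with $p,q\in\{1,2\}^2$, so Lemma~\ref{L:cut} applies to it.
  If it involves $h_4$ or $e_4$, then $h_pe_q$ has degree greater than $4$ and the term contributes $0$.
  The remaining term is $h_3^2\cdot h_1^2e_1^2\cdot e_3^2$, which contributes
  $[h_1^2e_1^2]_{2,2}\cdot[h_1^2e_1^2]_{2,2}=2\cdot 2$.
  \hfill$\diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{Th:product}]
  Expand $S_{\kappa^i}$ by the first formula of~\eqref{Eq:JT}, with $n=a_i+c$.
  In the term of $w$, the first $a_i$ factors form $h_{d+p}$, where $p_k=\mu^i_k-k+w(k)$ for $k\leq a_i$.
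  Since $w(1)+\dotsb+w(a_i)\geq 1+\dotsb+a_i$, we have $|p|\geq|\mu^i|$, with equality exactly when $w$ preserves
  $\{1,\dotsc,a_i\}$.
  Such a $w$ is a pair $(u,\bar u)\in\Sym_{a_i}\times\Sym_c$, and its term is
  $\sgn(u)\,h_{d+u*\mu^i}\cdot\sgn(\bar u)\,h_{\bar u*\alpha^i}$.
  Summing over $\bar u$ gives
  \begin{equation}\label{Eq:rows}
     S_{\kappa^i}\ =\ \sum_{u\in\Sym_{a_i}}\sgn(u)\,h_{d+u*\mu^i}\,S_{\alpha^i}
       \ +\ \sum_{\substack{p\in\ZZ^{a_i}\\ |p|>|\mu^i|}} h_{d+p}\,f_{i,p}\,,
  \end{equation}
  where the second sum is finite and $f_{i,p}\in\Lambda$.
  The same computation with the second formula of~\eqref{Eq:JT}, applied to $(\tau^j)'$ with $n=b_j+d$, gives
  \begin{equation}\label{Eq:columns}
     S_{\tau^j}\ =\ \sum_{v\in\Sym_{b_j}}\sgn(v)\,e_{c+v*(\nu^j)'}\,S_{\beta^j}
       \ +\ \sum_{\substack{q\in\ZZ^{b_j}\\ |q|>|\nu^j|}} e_{c+q}\,g_{j,q}\,,
  \end{equation}
  with $g_{j,q}\in\Lambda$.

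  Substitute~\eqref{Eq:rows} and~\eqref{Eq:columns} into
  $S_{\ulambda\circ\urho}=\prod_i S_{\kappa^i}\prod_j S_{\tau^j}\prod_k S_{\gamma^k}$, multiply out, and concatenate the
  indexing sequences.
  As $\sum a_i=a$ and $\sum b_j=b$, every term has the form $h_{d+p}\cdot f\cdot e_{c+q}$ with $p\in\ZZ^a$, $q\in\ZZ^b$, and
  \[
     |p|+|q|\ \geq\ \sum_i|\mu^i|+\sum_j|\nu^j|\ =\ ab\,.
  \]
  By~\eqref{Eq:delta} and Lemma~\ref{L:cut}, this term contributes $[h_pe_q]_{a,b}\cdot[f]_{c,d}$ to
  $\delta(\ulambda\circ\urho)$.
  If one of its factors came from a second sum, then $h_pe_q$ has degree greater than $ab$, and the contribution is zero.
  In every other term, $f$ is $S_{\urho}$ times the signs of the chosen permutations.
  Adding up these contributions, we obtain
  \[
     \delta(\ulambda\circ\urho)\ =\
     \biggl[\ \prod_{i=1}^r\Bigl(\sum_{u\in\Sym_{a_i}}\sgn(u)\,h_{u*\mu^i}\Bigr)
              \prod_{j=1}^s\Bigl(\sum_{v\in\Sym_{b_j}}\sgn(v)\,e_{v*(\nu^j)'}\Bigr)\biggr]_{a,b}
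     \cdot[S_{\urho}]_{c,d}\,.
  \]
  By~\eqref{Eq:JT}, the sums in parentheses are $S_{\mu^i}$ and $S_{\nu^j}$.
  So the right side is $[S_{\ulambda}]_{a,b}\cdot[S_{\urho}]_{c,d}=\delta(\ulambda)\cdot\delta(\urho)$.
\end{proof}

\begin{remark}\label{R:Horn}
  For comparison, here is the route through~\cite{Roth,Ressayre} mentioned in the Introduction.
  Nothing above depends on it.
  In each condition of a Schubert problem on $G(a{+}c,m)$, mark $a$ of the $a+c$ rows, counting empty rows.
  Marked rows $i_1<\dotsb<i_a$ determine the partition with parts $c+k-i_k$.
  Suppose that these partitions form a Schubert problem on $G(a,c)$ with one solution, and that the marked rows have $am$
  boxes in total.
  The factorization theorem then says that $\delta$ is the product of its values on the problem on $G(a,m)$ formed by the
  marked rows and the problem on $G(c,m)$ formed by the unmarked rows.

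  For $\ulambda\circ\urho$, mark the first $a_i$ and last $a-a_i$ rows of $\kappa^i$, and the last $a$ rows of every other
  condition.
  The problem on $G(a,c)$ is $(\Box_{a_1,c},\dotsc,\Box_{a_r,c})$, which has one solution, and $a(b+d)$ boxes are marked.
  The unmarked rows form $\urho$ with $b$ full columns added, which has $\delta(\urho)$ solutions.
  Transpose the problem formed by the marked rows and repeat, with the $b_j$ in place of the $a_i$.
  It factors into the transpose of $\ulambda$ and the problem $(\Box_{d,a_1},\dotsc,\Box_{d,a_r})$ on $G(d,a)$, so it has
  $\delta(\ulambda)$ solutions.
  \hfill$\diamond$
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
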